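# A tree-of-tangles theorem for tangles of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elm and Kurkofka proved that every connected graph has a nested set of separations that efficiently distinguishes its combinatorially distinguishable tangles of order $\aleph_0$. We extend this to all cardinal orders at once, using separations of finite and infinite order. The theorem applies to *anchored* tangles. These include all tangles of order at most $\aleph_0$ and all principal tangles of any order. We show that the theorem fails at order $\aleph_1$ without this hypothesis. We also characterise the sets of anchored tangles that a nested set can distinguish efficiently.

## 1. Introduction

We work in ZFC, and $G=(V,E)$ is an arbitrary graph. Components are identified with their vertex sets.

A *separation* is a pair $s=(A,B)$ with $A\cup B=V$ and no edge between $A\setminus B$ and $B\setminus A$. Its *separator* is $A\cap B$, its *order* is the cardinal $|s|=|A\cap B|$, and its inverse is $s^*=(B,A)$. We write $(A,B)\le(C,D)$ if $A\subseteq C$ and $B\supseteq D$. Two separations $r,s$ are *nested* if $r$ is comparable with $s$ or $s^*$.

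Let $\kappa\ge1$ be a cardinal. A *tangle of order $\kappa$*, or *$\kappa$-tangle*, is a set $\tau$ of separations of order $<\kappa$ such that

- $\tau$ contains $s$ or $s^*$ whenever $|s|<\kappa$;
- $G[A_1]\cup G[A_2]\cup G[A_3]\ne G$ for any three, not necessarily distinct, $(A_i,B_i)\in\tau$.

A separation $s$ *distinguishes* two tangles if one contains $s$ and the other contains $s^*$. It does so *efficiently* if it has least order among such separations.

For $S\subseteq V$ with $|S|<\kappa$, a $\kappa$-tangle $\tau$ induces an ultrafilter on the set of components of $G-S$:
$$\mathcal U(\tau,S)=\{\mathcal D: (V\setminus\textstyle\bigcup\mathcal D,\ S\cup\bigcup\mathcal D)\in\tau\}.$$
The tangle is *principal* if all these ultrafilters are principal. The principal $\aleph_0$-tangles are the ends of $G$ [7].

### Previous results

Robertson and Seymour [15] proved that the tangles of a finite graph are efficiently distinguished by a nested set of separations. The best results for infinite graphs are the following.

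- Carmesin [4] proved the same for the principal tangles of order at most $\aleph_0$ of any graph.
- Elm and Kurkofka [10] proved it for all $\aleph_0$-tangles, except for pairs of non-principal tangles with the same critical vertex set. They also showed that this exception cannot be dropped.
- Carmesin, Hamann and Miraftab [5] and Elbracht, Kneip and Teegen [8] obtained canonical versions. For graphs that are not locally finite, these use trees of tree-decompositions or nested sets of separators.
- Tree-decompositions have been obtained for locally finite graphs without thick ends [13], for graphs without a half-grid minor [2], and for tangles of a fixed finite order [1].

All these theorems concern separations of finite order, which do not detect the differences between many uncountable highly connected parts of a graph. For example, two copies of $K_{\aleph_1}$ glued along a countably infinite clique have only one $\aleph_0$-tangle, but two principal $\aleph_1$-tangles.

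### New results

**Definition.** A tangle $\tau$ is *anchored* if each ultrafilter $\mathcal U(\tau,S)$ contains a set of components that all have the same neighbourhood.

Every tangle of order at most $\aleph_0$ is anchored, since a finite set $S$ has only finitely many subsets. Every principal tangle is anchored. This includes, for every infinite $\kappa$, the $\kappa$-tangles that point to a $\kappa$-block or to a subdivided $K_\kappa$. There are also non-principal anchored tangles of uncountable order, for instance in $K_{\aleph_0,\aleph_1}$.

A *full component of $X$* is a component $C$ of $G-X$ with $N(C)=X$. Let $\mathcal F_X$ be the set of these components. By Lemma 2.2, every non-principal anchored tangle $\tau$ has a unique *critical set* $X_\tau$, possibly infinite, such that $\mathcal U(\tau,X_\tau)$ restricts to a free ultrafilter $\mathcal U_\tau$ on $\mathcal F_{X_\tau}$.

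Two anchored tangles are *combinatorially distinguishable* if some separation distinguishes them and they are not both non-principal with the same critical set. At order $\aleph_0$ this is the definition in [10].

**Theorem 1.** *Every graph has a nested set of separations that efficiently distinguishes every two combinatorially distinguishable anchored tangles, of arbitrary and possibly different cardinal orders. It distinguishes no other pair of anchored tangles.*

The case of order $\aleph_0$ is the theorem of Elm and Kurkofka. The case of principal tangles of order at most $\aleph_0$ is Carmesin's. To my knowledge, the theorem is new for uncountable orders even when all the tangles are principal.

The next theorem deals with the pairs that Theorem 1 leaves out. It shows that the only obstruction is local, and that efficiency is never an additional obstruction. For orders at most $\aleph_0$ it applies to every set of tangles.

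**Theorem 2.** *For a set $\mathcal T$ of anchored tangles of $G$, the following are equivalent.*

1. *Some nested set of separations efficiently distinguishes all distinguishable pairs in $\mathcal T$.*
2. *Some nested set of separations distinguishes all distinguishable pairs in $\mathcal T$.*
3. *For every $X\subseteq V$ there is a family $\mathcal H_X$ of subsets of $\mathcal F_X$, pairwise disjoint or comparable, such that any two distinct ultrafilters $\mathcal U_\tau$ with $\tau\in\mathcal T$ and $X_\tau=X$ differ on a member of $\mathcal H_X$.*

*These conditions hold if only countably many ultrafilters $\mathcal U_\tau$ with $\tau\in\mathcal T$ occur at each critical set.*

The restriction to anchored tangles cannot be omitted, even for pairs in which one tangle is principal.

**Theorem 3.** *There is a connected graph with a principal $\aleph_1$-tangle $\tau$ such that no nested set of separations distinguishes $\tau$ from all other $\aleph_1$-tangles.*

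Theorem 1 also gives a Gomory–Hu theorem for cuts of arbitrary cardinality. The finite-graph case is in [11]. For finite cuts of infinite graphs, see Dicks and Dunwoody [6] and [9].

**Corollary 4.** *Every graph has a nested set of cuts that contains, for every two vertices, a cut of minimum cardinality separating them.*

As in [4, 10], our nested sets are not claimed to be canonical. In general they cannot come from a tree-decomposition [8, Example 4.9].

### The structure theorem

A *region* is a non-empty connected vertex set. Two vertex sets *touch* if they intersect or are joined by an edge. A family of vertex sets is *laminar* if any two members that touch are comparable under inclusion. For $P\subseteq V$, let $N(P)$ be the set of neighbours of $P$ outside $P$, and put
$$s(P)=(V\setminus P,\ P\cup N(P)).$$
If $P\subseteq P'$ then $s(P')\le s(P)$. If $P$ and $P'$ do not touch then $s(P)^*\le s(P')$. So a laminar family gives a nested set of separations.

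Theorems 1 and 2 follow from the next result.

**Theorem 5.** *Every graph has a laminar family $\mathcal L$ of regions such that:*

*(a) any two distinguishable principal tangles are efficiently distinguished by $s(C)$ for some $C\in\mathcal L$;*

*(b) for every $X\subseteq V$, the set $\mathcal F_X\setminus\mathcal L$ is finite if $X$ is finite, and has size at most $|X|$ if $X$ is infinite.*

Section 3 treats finite separators by adapting known methods. Section 4, which treats infinite separators, is the main new part. All proofs are self-contained.

## 2. Tangles

Put $(A,B)\vee(C,D)=(A\cup C,B\cap D)$. Every $\kappa$-tangle $\tau$ has the following properties, because a violation would give at most three members of $\tau$ whose first sides cover $G$.

- **(T0)** $\tau$ contains no separation $(V,B)$, and never both $s$ and $s^*$.
- **(T1)** If $r\le s\in\tau$ and $|r|<\kappa$, then $r\in\tau$.
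- **(T2)** If $r,s\in\tau$ and $|r\vee s|<\kappa$, then $r\vee s\in\tau$.
- **(T3)** If $s\in\tau$ and $t$ have finite order, and both $s\vee t$ and $s\vee t^*$ have order $<|s|$, then one of these two lies in $\tau$.

Sections 2–5 use only these properties. Hence Theorems 1, 2 and 5 also hold with the regular robust profiles of [8] included among the tangles.

By (T0)–(T2), $\mathcal U(\tau,S)$ is indeed an ultrafilter. We say that $\tau$ *lives in* $P$ if $s(P)\in\tau$. We often use the fact that a region which touches $P$ and avoids $N(P)$ is contained in $P$.

**Lemma 2.1.** *Let $\tau$ be a $\kappa$-tangle.*

*(a) A separation $(A,B)$ of order $<\kappa$ lies in $\tau$ if and only if $\tau$ lives in $B\setminus A$. In particular, $\mathcal D\in\mathcal U(\tau,S)$ if and only if $\tau$ lives in $\bigcup\mathcal D$.*

*(b) If $\tau$ lives in $P$, and $P\subseteq P'$ with $|N(P')|<\kappa$, then $\tau$ lives in $P'$.*

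*(c) Any two sets in which $\tau$ lives touch. If $\kappa$ is infinite, they intersect.*

*Proof.* (a) Let $P=B\setminus A$. Then $N(P)\subseteq A\cap B$ and $(A,B)\le s(P)$, so one direction is (T1). If $(A,B)$ and $s(P)^*$ were both in $\tau$, then by (T2) so would be their join $(V,A\cap B)$, contrary to (T0).

(b) This follows from (T1).

(c) Let $\tau$ live in $P$ and $P'$. If they do not touch, then $s(P)^*\le s(P')$, contrary to (T0) and (T1). If $\kappa$ is infinite, then $s(P)\vee s(P')\in\tau$, so $P\cap P'\ne\emptyset$ by (T0). ∎

For principal $\tau$ and $|S|<\kappa$, let $C(\tau,S)$ be the component of $G-S$ in which $\tau$ lives.

The next lemma extends the known description of non-principal $\aleph_0$-tangles (see [7] and [10, §2]).

**Lemma 2.2.** *Let $\tau$ be a non-principal anchored $\kappa$-tangle. There is a unique set $X=X_\tau$ of size $<\kappa$ such that $\mathcal U(\tau,X)$ is free and contains $\mathcal F_X$. Let $\mathcal U_\tau$ be the restriction of this ultrafilter to $\mathcal F_X$. Then:*

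*(a) every member of $\mathcal U_\tau$ is infinite and has size at least $\kappa$;*

*(b) a separation $(A,B)$ of order $<\kappa$ lies in $\tau$ if and only if $\{F\in\mathcal F_X:F\subseteq B\setminus A\}\in\mathcal U_\tau$;*

*(c) if $|S|<\kappa$ and $x\in X\setminus S$, then $\tau$ lives in the component of $G-S$ that contains $x$.*

*Proof.* Choose $S_0$ with $\mathcal U(\tau,S_0)$ free, and choose $\mathcal D_0\in\mathcal U(\tau,S_0)$ whose members have the same neighbourhood $X$. Then $\mathcal D_0\subseteq\mathcal F_X$. By Lemma 2.1(a), $\mathcal U(\tau,S_0)$ and $\mathcal U(\tau,X)$ contain the same subsets of $\mathcal D_0$. So $\mathcal U(\tau,X)$ is free and contains $\mathcal F_X$. We prove (a)–(c) for every $X$ with this property.

(a) The members are infinite because the ultrafilter is free. Suppose that $\kappa$ is infinite and that $\mathcal D\in\mathcal U_\tau$ has size $<\kappa$. Let $S$ consist of $X$ and one vertex from each member of $\mathcal D$.

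Each component of $G-S$ either lies in a member of $\mathcal D$ or does not touch $\bigcup\mathcal D$. By Lemma 2.1(c), the components of the first kind form a member of $\mathcal U(\tau,S)$. As $\tau$ is anchored, some $\mathcal E\in\mathcal U(\tau,S)$ consists of components of the first kind with a common neighbourhood.

Since $\tau$ lives in no member of $\mathcal D$, Lemma 2.1(b) gives $E_1,E_2\in\mathcal E$ lying in distinct $D_1,D_2\in\mathcal D$. Now $E_1\subsetneq D_1$, so $N(E_1)$ meets $D_1$. But $N(E_2)\subseteq D_2\cup X$ does not, a contradiction.

(b) Fewer than $\kappa$ members of $\mathcal F_X$ meet $A\cap B$. By (a), $\mathcal U_\tau$ contains either the set of those lying in $A\setminus B$ or the set of those lying in $B\setminus A$. By Lemma 2.1(b), $\tau$ lives in the corresponding side.

(c) The component in question contains every member of $\mathcal F_X$ that avoids $S$. Apply (a) and (b).

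Finally, (c) shows that $X\subseteq S$ whenever $\mathcal U(\tau,S)$ is free. This proves uniqueness. ∎

## 3. Finite separators

We uncross separators rather than separations, following [8]. We then discard one full component of each separator, following [10].

A set $X$ *splits* $Y$ if $Y$ meets at least two components of $G-X$. A set is *generous* if it has at least two full components.

If $X$ splits $Y$, then $X$ meets every full component of $Y$. If in addition $Y$ is generous, it follows that $Y$ splits $X$. So splitting is symmetric on generous sets.

**Lemma 3.1.** *Let $Z$ be finite and generous, and let $k\in\mathbb N$. Only finitely many generous sets of size at most $k$ split $Z$.*

*Proof.* Let $Y$ be such a set. Then $Z$ splits $Y$, so there are $u,v\in Z$ in distinct full components of $Y$. Thus $Y$ is an inclusion-minimal $u$–$v$ separator.

Any two vertices $u,v$ have only finitely many minimal separators of size at most $k$, as observed by Halin [12]. Indeed, if there is no $u$–$v$ path, then only $\emptyset$ qualifies. Otherwise fix such a path. Each minimal separator $Y$ contains an inner vertex $p$ of this path, and $Y\setminus\{p\}$ is a minimal $u$–$v$ separator in $G-p$. Now use induction on $k$. ∎

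Call a finite set $Z$ *relevant* if it is the separator of a separation that efficiently distinguishes two principal tangles $\tau,\tau'$. In that case $C(\tau,Z)\neq C(\tau',Z)$, and $s(C)$ distinguishes the two tangles for either of these components $C$. By efficiency both components are full. So relevant sets are generous.

**Lemma 3.2.** *There is a family $\mathcal Y$ of relevant sets, none splitting another, such that any two principal tangles that are distinguished by a finite-order separation are efficiently distinguished by a separation with separator in $\mathcal Y$.*

*Proof.* By Zorn's lemma, choose $\mathcal Y_0\subseteq\mathcal Y_1\subseteq\cdots$ such that $\mathcal Y_k$ is a maximal family of relevant sets of size at most $k$, none splitting another. Let $\mathcal Y$ be their union.

Let $\tau,\tau'$ be principal tangles whose least distinguishing order is $k\in\mathbb N$. Suppose that no separation with separator in $\mathcal Y_k$ distinguishes them. Choose $(A,B)\in\tau$ of order $k$ with $(B,A)\in\tau'$ such that $Z=A\cap B$ is split by as few members of $\mathcal Y_k$ as possible. This number is finite by Lemma 3.1.

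Since $Z\notin\mathcal Y_k$, maximality gives some $Y\in\mathcal Y_k$ that splits $Z$. By assumption, $\tau$ and $\tau'$ live in the same component $K$ of $G-Y$. Put $z=|Z\setminus(K\cup Y)|$.

We claim that $|Y\setminus A|\le z$ or $|Y\setminus B|\le z$. The set $Y$ is the separator of a separation $(C,D)$ that efficiently distinguishes two tangles $\sigma,\sigma'$. Choose the notation so that $K\subseteq C$, $(C,D)\in\sigma$ and $(D,C)\in\sigma'$. The separators of $(C,D)\vee(A,B)$ and $(C,D)\vee(B,A)$ are
$$(Y\cap B)\cup(Z\setminus C)\qquad\text{and}\qquad(Y\cap A)\cup(Z\setminus C).$$
Here $|Z\setminus C|\le z$. If the claim fails, both separations therefore have order $<|Y|$. One of them lies in $\sigma$ by (T3), and its inverse lies in $\sigma'$ by (T1). This contradicts the efficiency of $(C,D)$ and proves the claim.

By symmetry assume $|Y\setminus A|\le z$. The separation $t=(A,B)\vee(V\setminus K,K\cup Y)$ has separator
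$$Z'=(Z\cap(K\cup Y))\cup(Y\setminus A),$$
of size at most $k$. So $t\in\tau$ by (T2) and $t^*\in\tau'$ by (T1), and hence $|t|=k$. Since $Z'\subseteq K\cup Y$, the set $Y$ does not split $Z'$.

Now let $W\in\mathcal Y_k$ not split $Z$. We show that $W$ does not split $Y\cup Z$, which contains $Z'$. This is clear if $Y\subseteq W$, so let $y\in Y\setminus W$. As $Y$ is generous and does not split $W$, some full component $F$ of $Y$ avoids $W$. As $Z$ splits $Y$, it meets $F$. Thus the component of $G-W$ containing $F\cup\{y\}$ meets both $Y$ and $Z$. Since $W$ splits neither set, this component contains $(Y\cup Z)\setminus W$.

So fewer members of $\mathcal Y_k$ split $Z'$ than split $Z$, a contradiction. ∎

**Proposition 3.3.** *There is a laminar family $\mathcal L_0$ of regions with finite neighbourhoods that satisfies Theorem 5(a) for all pairs distinguished by a finite-order separation, and Theorem 5(b) for all finite $X$.*

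*Proof.* Take $\mathcal Y$ from Lemma 3.2 and add all finite sets $X$ with $\mathcal F_X$ infinite. These sets are generous, and no finite set splits them. By symmetry of splitting, it remains true that no member of $\mathcal Y$ splits another.

Well-order $V$. For $X\in\mathcal Y$, let $F_X$ be the full component of $X$ containing the first vertex of $\bigcup\mathcal F_X$. Put
$$\mathcal L_0=\bigcup_{X\in\mathcal Y}\big(\mathcal F_X\setminus\{F_X\}\big).$$
Then (b) holds for finite $X$. Two principal tangles that are efficiently distinguished at $X\in\mathcal Y$ live in distinct full components of $X$. At least one of these lies in $\mathcal L_0$, which gives (a).

For laminarity, let $C,D\in\mathcal L_0$ touch, and put $X=N(C)$ and $Y=N(D)$. If $C$ avoids $Y$ then $C\subseteq D$, and if $D$ avoids $X$ then $D\subseteq C$.

Suppose that $C$ meets $Y$ and $D$ meets $X$. As $X$ does not split $Y$, the component $F_X$ avoids $Y$. It touches $D$, because $D$ meets $X$. Hence $F_X\subseteq D$, and likewise $F_Y\subseteq C$. This gives the contradiction
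$$\min F_X<\min C\le\min F_Y<\min D\le\min F_X.\qquad∎$$

## 4. Infinite separators

Fix an infinite cardinal $\lambda$, and call a vertex set $P$ *thin* if $|N(P)|\le\lambda$. A $\lambda^+$-tangle orients exactly the separations of order at most $\lambda$. We prove the following extension result.

**Proposition 4.1.** *Let $\mathcal L$ be a laminar family of regions, each with fewer than $\lambda$ neighbours. There is a laminar family $\mathcal L'\supseteq\mathcal L$ of thin regions such that:*

*(a) any two distinct principal $\lambda^+$-tangles are distinguished by $s(C)$ for some $C\in\mathcal L'$;*

*(b) $|\mathcal F_X\setminus\mathcal L'|\le\lambda$ whenever $|X|=\lambda$.*

### Three lemmas

**Lemma 4.2.** *The union of a chain of sets, each of size $<\lambda$, has size at most $\lambda$.*

*Proof.* Suppose not. Choose $\lambda$ elements of the union, and for each a member of the chain containing it. The chosen members together have at most $\lambda$ elements, so some member of the chain is contained in none of them. That member contains all of them, and so has size at least $\lambda$, a contradiction. ∎

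The next lemma is an uncountable analogue of the envelopes of Kurkofka and Pitz [14]. For $R\subseteq V$, let $\widehat R\supseteq R$ be the complement of the union of all thin regions that avoid $R$.

**Lemma 4.3.** *Every component of $G-\widehat R$ is thin.*

*Proof.* Suppose that a component $C$ has more than $\lambda$ neighbours. Take a rooted spanning tree of $G[C]$ and attach each vertex of $N(C)$ to it as a leaf, using an edge of $G$. The union of the paths from the root to $N(C)$ is a tree with more than $\lambda$ vertices. So it has a vertex $v\in C$ of degree $>\lambda$. This gives more than $\lambda$ paths from $v$ to $N(C)$ that meet only in $v$.

As $v\notin\widehat R$, it lies in a thin region $P$ that avoids $R$. Then $P$ avoids $\widehat R\supseteq N(C)$. So all these paths meet $N(P)$, in distinct vertices, a contradiction. ∎

The third lemma is a form of the fact that havens of uncountable order are determined by large inseparable sets; compare Robertson, Seymour and Thomas [16].

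**Lemma 4.4.** *Let $\tau$ be a principal $\lambda^+$-tangle and let $K=\bigcap_{(A,B)\in\tau}B$. Then $|K|>\lambda$. The tangle $\tau$ lives in a thin set $P$ if and only if $K$ meets $P$, and in that case $K\subseteq P\cup N(P)$.*

*Proof.* Suppose $|K|\le\lambda$, and pick $v\in C(\tau,K)$. For each $u\notin K$ choose $(A_u,B_u)\in\tau$ with $u\notin B_u$. Closing off in countably many steps gives a set $S\supseteq K\cup\{v\}$ of size at most $\lambda$ that contains $A_u\cap B_u$ for all $u\in S\setminus K$.

Let $D=C(\tau,S)$ and $u\in S\setminus K$. Then $D$ meets $B_u\setminus A_u$ by Lemma 2.1, and it avoids $A_u\cap B_u$. So $D\subseteq B_u\setminus A_u$, and hence $u\notin N(D)$. Therefore $N(D)\subseteq K$, and $D=C(\tau,K)$. This is impossible because $v\in S$. Thus $|K|>\lambda$.

Now let $P$ be thin. If $s(P)\in\tau$, then $K\subseteq P\cup N(P)$, so $K$ meets $P$. Otherwise $s(P)^*\in\tau$, so $K\subseteq V\setminus P$. ∎

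### The transfinite construction

The next lemma builds new regions inside a set $I$ without cutting through a given family $\mathcal Q$. Its successor step adapts the construction of normal partition trees by Brochet and Diestel [3].

**Lemma 4.5.** *Let $I$ be a thin set, and let $\mathcal Q$ be a family of pairwise non-touching thin regions contained in $I$. There is a laminar family $\mathcal M$ of thin regions contained in $I$ such that:*

*(a) each $M\in\mathcal M$ contains every $Q\in\mathcal Q$ that it touches;*

*(b) if a principal $\lambda^+$-tangle $\tau$ lives in $I$ but in no member of $\mathcal Q$, then it is distinguished from every other principal $\lambda^+$-tangle by some $s(M)$ with $M\in\mathcal M$;*

*(c) if $|X|\le\lambda$ and $X$ avoids $\bigcup\mathcal Q$, then all but at most $\lambda$ of the full components of $X$ contained in $I$ belong to $\mathcal M$.*

*Proof.* We construct an increasing transfinite sequence of vertex sets $R_\alpha$ such that

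- (i) every component of $G-R_\alpha$ is thin;
- (ii) each $Q\in\mathcal Q$ either avoids $R_\alpha$ or satisfies $Q\cup N(Q)\subseteq R_\alpha$.

Start with $R_0=V\setminus I$. Both conditions hold.

*Successor step.* For each component $C$ of $G-R_\alpha$, choose a region $W_C\subseteq C$ with
$$|W_C|\le\lambda\qquad\text{and}\qquad N(C)\subseteq N(W_C).$$
To find one, join a fixed vertex of $C$ by finite paths in $C$ to a neighbour of each vertex of $N(C)$.

Let $\mathcal Q_C$ consist of the members of $\mathcal Q$ that meet $W_C$. There are at most $\lambda$ of them, and by (ii) they lie in $C$. Put
$$S_C=N(C)\cup W_C\cup\bigcup_{Q\in\mathcal Q_C}N(Q),\qquad R_{\alpha+1}=R_\alpha\cup\bigcup_C\Big(S_C\cup\bigcup\mathcal Q_C\Big).$$
Then $|S_C|\le\lambda$ and $S_C\subseteq C\cup N(C)$. Since $S_C$ contains $N(C)$ and $N(Q)$ for all $Q\in\mathcal Q_C$, we have:

> **(1)** The components of $G-R_{\alpha+1}$ inside $C$ are exactly the components of $G-S_C$ inside $C$ that lie in no member of $\mathcal Q_C$.

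This gives (i). Condition (ii) persists because distinct members of $\mathcal Q$ do not touch.

*Limit step.* Put $R_{<\alpha}=\bigcup_{\beta<\alpha}R_\beta$ and $R_\alpha=\widehat{R_{<\alpha}}$. Lemma 4.3 gives (i). By definition:

> **(2)** A thin region that avoids $R_{<\alpha}$ also avoids $R_\alpha$.

This gives (ii).

The sequence grows at every successor step until it reaches $V$. Let $\mathcal M$ be the set of all components of all the graphs $G-R_\alpha$. These are thin regions in $I$, and they form a laminar family because the sequence increases.

Both (b) and (c) will use the following bound.

> **(3)** If $|S|\le\lambda$, then there are at most $\lambda$ ordinals $\beta$ such that $S$ splits $N(C)$ for some component $C$ of $G-R_\beta$.

Indeed, for such $\beta$ and $C$, the region $W_C$ has neighbours in two components of $G-S$, so it meets $S$. Hence $S$ meets $R_{\beta+1}\setminus R_\beta$, and these sets are disjoint for different $\beta$.

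*Proof of (a).* If a component $M$ of $G-R_\alpha$ touches $Q$, then $Q\cup N(Q)\not\subseteq R_\alpha$. By (ii), $Q$ avoids $R_\alpha$, so $Q\subseteq M$.

*Proof of (b).* Suppose that a principal $\lambda^+$-tangle $\tau'\ne\tau$ lives in the same members of $\mathcal M$ as $\tau$. Let $\alpha$ be least such that $\tau$ lives in no component of $G-R_\alpha$. For $\beta<\alpha$, let $C_\beta$ be the component of $G-R_\beta$ in which both tangles live.

We have $\alpha\ne0$, since $C(\tau,N(I))$ meets $I$ and is therefore a component of $G-R_0$. Nor is $\alpha=\beta+1$. Indeed, $C(\tau,S_{C_\beta})$ lies in $C_\beta$, and by Lemma 2.1(b) it lies in no member of $\mathcal Q$. By (1) it is a component of $G-R_{\beta+1}$.

So $\alpha$ is a limit. By (2) and Lemma 2.1(b):

> **(4)** Every thin region in which $\tau$ or $\tau'$ lives meets $R_{<\alpha}$.

Since $\tau\neq\tau'$, there is a set $S$ of size at most $\lambda$ such that $D=C(\tau,S)$ and $D'=C(\tau',S)$ are distinct. By (4), both meet $R_\gamma$ for some $\gamma<\alpha$.

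Let $\gamma\le\beta<\alpha$. Both $D$ and $D'$ meet $R_\beta$, and both meet $C_\beta$ by Lemma 2.1(c). Being connected, both meet $N(C_\beta)$. So $S$ splits $N(C_\beta)$. By (3), the interval $[\gamma,\alpha)$ has size at most $\lambda$.

Hence $S'=\bigcup_{\gamma\le\beta<\alpha}N(C_\beta)$ has size at most $\lambda$. The thin region $C(\tau,S')$ meets each of these $C_\beta$ and avoids $N(C_\beta)$, so it lies in all of them. Thus it avoids $R_{<\alpha}$, contradicting (4).

*Proof of (c).* Let $\mathcal E$ be the set of full components of $X$ contained in $I$. These are thin regions. Let $\mathcal E_\beta$ consist of those that meet $R_\beta$, and let $\alpha$ be least with $X\subseteq R_\alpha$.

Every member of $\mathcal E\setminus\mathcal E_\alpha$ is a component of $G-R_\alpha$, and so lies in $\mathcal M$. It therefore suffices to prove by induction that $|\mathcal E_\beta|\le\lambda$ for all $\beta\le\alpha$. We have $\mathcal E_0=\emptyset$.

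For each $\beta<\alpha$, pick $x_\beta\in X\setminus R_\beta$, and let $C_\beta$ now denote the component of $G-R_\beta$ containing $x_\beta$. Every member of $\mathcal E\setminus\mathcal E_\beta$ lies in $C_\beta$. So every member of $\mathcal E_{\beta+1}\setminus\mathcal E_\beta$ meets $S_{C_\beta}$ or some $Q\in\mathcal Q_{C_\beta}$. Each such $Q$ is connected and avoids $X$, so it meets at most one member of $\mathcal E$. Thus $|\mathcal E_{\beta+1}\setminus\mathcal E_\beta|\le\lambda$.

Let $\delta\le\alpha$ be a limit. By (2), $\mathcal E_\delta=\bigcup_{\beta<\delta}\mathcal E_\beta$. We may assume that this set has two distinct members $F,F'$, both in $\mathcal E_\gamma$ for some $\gamma<\delta$.

Let $\gamma\le\beta<\delta$. The connected set $F\cup\{x_\beta\}$ meets both $C_\beta$ and $R_\beta$, so $F$ meets $N(C_\beta)$. The same holds for $F'$. So $X$ splits $N(C_\beta)$. By (3), the interval $[\gamma,\delta)$ has size at most $\lambda$. Hence $\mathcal E_\delta$ is a union of at most $\lambda$ sets of size at most $\lambda$. ∎

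### Proof of Proposition 4.1

Call $\mathcal K\subseteq\mathcal L$ an *upper chain* if it is a chain, possibly empty, and every member of $\mathcal L$ that contains a member of $\mathcal K$ belongs to $\mathcal K$. We apply Lemma 4.5 once for each upper chain.

Fix an upper chain $\mathcal K$. Let $I=\bigcap\mathcal K$, with $I=V$ if $\mathcal K=\emptyset$. The set $N(I)$ is the union of the chain of sets $N(I)\setminus C\subseteq N(C)$, for $C\in\mathcal K$. So $I$ is thin by Lemma 4.2.

Let $\mathcal D$ consist of the members of $\mathcal L\setminus\mathcal K$ that touch $I$. Each $D\in\mathcal D$ touches every member of $\mathcal K$ and contains none of them. By laminarity, $D\subseteq I$.

Let $\mathcal Q$ be the set of components of $G[\bigcup\mathcal D]$. These are pairwise non-touching regions in $I$. To see that they are thin, let $v\in Q\in\mathcal Q$. The members of $\mathcal D$ containing $v$ form a chain. Its union contains every member of $\mathcal D$ that touches it, so this union is $Q$. Thus $N(Q)$ is the union of the chain of sets $N(D)\setminus Q$ with $v\in D\in\mathcal D$, and Lemma 4.2 applies.

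Let $\mathcal M_{\mathcal K}$ be the family that Lemma 4.5 gives for $I$ and $\mathcal Q$. By Lemma 4.5(a):

> **(5)** Each $M\in\mathcal M_{\mathcal K}$ lies in every member of $\mathcal K$, and contains every member of $\mathcal L\setminus\mathcal K$ that it touches.

Let $\mathcal L'$ be the union of $\mathcal L$ and all the families $\mathcal M_{\mathcal K}$.

*Laminarity.* By (5), each $\mathcal L\cup\mathcal M_{\mathcal K}$ is laminar. Suppose that $M\in\mathcal M_{\mathcal K}$ touches $M'\in\mathcal M_{\mathcal K'}$, where $\mathcal K\ne\mathcal K'$. By symmetry there is some $C\in\mathcal K\setminus\mathcal K'$. Then $M\subseteq C$, so $M'$ touches $C$, and (5) gives $M\subseteq C\subseteq M'$.

*Proof of (a).* Let $\tau$ be a principal $\lambda^+$-tangle, with $K$ as in Lemma 4.4. By Lemma 2.1, the members of $\mathcal L$ in which $\tau$ lives form an upper chain $\mathcal K$. Consider the corresponding $I$ and $\mathcal Q$.

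The set $K\setminus I$ is the union of the chain of sets $K\setminus C\subseteq N(C)$, for $C\in\mathcal K$. So it has size at most $\lambda$. Hence $K$ meets $I$, and $\tau$ lives in $I$.

Moreover, $K$ avoids every member of $\mathcal L\setminus\mathcal K$, and hence every $Q\in\mathcal Q$. So $\tau$ lives in no member of $\mathcal Q$. Now apply Lemma 4.5(b).

*Proof of (b).* Let $|X|=\lambda$. We may assume $|\mathcal F_X|>\lambda$. Let $\mathcal K$ consist of the members of $\mathcal L$ that meet $X$.

Each $C\in\mathcal K$ touches all full components of $X$, and so contains all those that avoid $N(C)$. Thus it contains all but fewer than $\lambda$ of them. In particular, any two members of $\mathcal K$ intersect, so $\mathcal K$ is an upper chain.

Consider the corresponding $I$ and $\mathcal Q$. By Lemma 4.2, applied to the sets $\{F\in\mathcal F_X:F\not\subseteq C\}$ for $C\in\mathcal K$, at most $\lambda$ full components of $X$ are not contained in $I$. Also $X$ avoids $\bigcup\mathcal Q$, by the definition of $\mathcal K$. Now apply Lemma 4.5(c). ∎

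## 5. Proofs of Theorems 5, 1 and 2

**Proof of Theorem 5.** Start with $\mathcal L_0$ from Proposition 3.3. Go through the infinite cardinals $\lambda\le|V|$ in increasing order. At stage $\lambda$, the union of the families constructed so far is laminar, and each of its members has fewer than $\lambda$ neighbours. Extend it by Proposition 4.1. Let $\mathcal L$ be the union of all these families.

Assertion (b) follows from the two propositions. For (a), let $\lambda$ be the least order of a separation distinguishing two principal tangles. If $\lambda$ is finite, use Proposition 3.3. Otherwise their restrictions to the separations of order at most $\lambda$ are distinct principal $\lambda^+$-tangles. Stage $\lambda$ distinguishes these by some $s(C)$ of order at most $\lambda$, which is therefore efficient. ∎

Fix this family $\mathcal L$, and put $\mathcal L_X=\mathcal L\cap\mathcal F_X$. Theorem 5(b) and Lemma 2.2(a) give:

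> **(6)** If $\tau$ is a non-principal anchored tangle with $X_\tau=X$, then $\mathcal L_X\in\mathcal U_\tau$.

**Lemma 5.1.** *For each $X\subseteq V$, let $\mathcal A_X$ be a family of non-empty subsets of $\mathcal L_X$, pairwise disjoint or comparable. Then $\{\bigcup\mathcal D: X\subseteq V,\ \mathcal D\in\mathcal A_X\}$ is laminar.*

*Proof.* Suppose that $\bigcup\mathcal D$ touches $\bigcup\mathcal E$, where $\mathcal D\in\mathcal A_X$ and $\mathcal E\in\mathcal A_Y$. If $X=Y$, then $\mathcal D$ and $\mathcal E$ intersect, so they are comparable.

If $X\ne Y$, then some $C\in\mathcal D$ touches some $D\in\mathcal E$, and we may assume $D\subsetneq C$. As $C$ is connected, it meets $N(D)=Y$. So $C$ touches every member of $\mathcal L_Y$ and is contained in none of them. By laminarity of $\mathcal L$, we get $\bigcup\mathcal E\subseteq C\subseteq\bigcup\mathcal D$. ∎

**Proof of Theorem 1.** By Lemma 5.1, the set
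$$\mathcal N=\{s(C):C\in\mathcal L\}\ \cup\ \{s(\textstyle\bigcup\mathcal L_X):\mathcal L_X\ne\emptyset\}$$
is nested. Let $\tau,\tau'$ be combinatorially distinguishable anchored tangles. Let $\lambda$, finite or infinite, be the least order of a separation distinguishing them. Both tangles have order greater than $\lambda$.

Suppose first that one of them, say $\tau$, is non-principal and that $X=X_\tau$ has size at most $\lambda$. By (6), $\tau$ lives in $\bigcup\mathcal L_X$, but it lives in no member of $\mathcal L_X$. If the same were true of $\tau'$, then $\mathcal U(\tau',X)$ would be free and contain $\mathcal F_X$. This would give $X_{\tau'}=X$, which is excluded. So a separation in $\mathcal N$ with separator $X$ distinguishes $\tau$ and $\tau'$. It is efficient because $|X|\le\lambda$.

Otherwise, by Lemma 2.2(c), the restrictions of both tangles to the separations of order at most $\lambda$ are principal. Theorem 5(a) applies to these restrictions.

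It remains to show that $\mathcal N$ does not distinguish two anchored tangles with the same critical set $X$. Consider a member $s(\bigcup\mathcal D)$ of $\mathcal N$ that both tangles orient, where $\mathcal D$ is $\mathcal L_Y$ or a singleton subset of it.

If $X\not\subseteq Y$, both tangles live in the same component of $G-Y$ by Lemma 2.2(c). If $X\subseteq Y$, the members of $\mathcal F_X$ contained in $\bigcup\mathcal D$ form the set $\mathcal F_X\cap\mathcal D$. This set is empty, a singleton, or $\mathcal L_X$. So the two tangles agree on $s(\bigcup\mathcal D)$ by Lemma 2.2(b) and (6). ∎

**Proof of Theorem 2.** Clearly condition 1 implies condition 2.

*Condition 2 implies condition 3.* Take a nested set as in condition 2 and discard the separations that distinguish no two tangles. By (T0), every remaining $(A,B)$ has $A\ne V\ne B$. Well-order $V$, and replace separations by their inverses where necessary so that always $\min(V\setminus A)<\min(V\setminus B)$.

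No two of these separations $(A,B),(C,D)$ satisfy $(D,C)\le(A,B)$, since that would give
$$\min(V\setminus A)<\min(V\setminus B)\le\min(V\setminus C)<\min(V\setminus D)\le\min(V\setminus A).$$
The other three ways of being nested make $A\setminus B$ and $C\setminus D$ disjoint or comparable. So the sets $\{F\in\mathcal F_X:F\subseteq A\setminus B\}$ are pairwise disjoint or comparable. Let $\mathcal H_X$ consist of these sets.

Suppose that $\tau,\tau'\in\mathcal T$ have critical set $X$ and $\mathcal U_\tau\ne\mathcal U_{\tau'}$. Then they are distinguishable, so one of our separations distinguishes them. By Lemma 2.2(b), their ultrafilters differ on the corresponding member of $\mathcal H_X$.

*Condition 3 implies condition 1.* Add to $\mathcal N$ the separations $s(\bigcup(\mathcal D\cap\mathcal L_X))$ for all $X$ and all $\mathcal D\in\mathcal H_X$ that meet $\mathcal L_X$. The result is nested by Lemma 5.1.

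By Theorem 1, we need only consider distinguishable $\tau,\tau'\in\mathcal T$ with the same critical set $X$. Lemma 2.2(b) gives $\mathcal U_\tau\ne\mathcal U_{\tau'}$. By (6), one of the added separations, of order $|X|$, distinguishes them. By Lemma 2.2(c), every separation distinguishing them has $X$ inside its separator. So the added separation is efficient.

*The countable case.* Suppose that only countably many ultrafilters occur at $X$. Choose sets $\mathcal D_1,\mathcal D_2,\ldots\subseteq\mathcal F_X$ such that any two of these ultrafilters differ on some $\mathcal D_n$. Let $\mathcal H_X$ consist of the atoms of the finite Boolean algebras generated by $\mathcal D_1,\dots,\mathcal D_n$, for all $n$. This family satisfies condition 3. ∎

## 6. The counterexample and minimum cuts

For infinite $\kappa$, a clique $K$ with at least $\kappa$ vertices defines the principal $\kappa$-tangle $\{(A,B):|A\cap B|<\kappa,\ K\subseteq B\}$.

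**Proof of Theorem 3.** Start with a clique $K$ of size $\aleph_2$. For each $v\in K$, add a set $L_v$ of $\aleph_1$ new vertices and make $L_v\cup\{v\}$ a clique. Let $\tau$ and $\tau_v$ be the $\aleph_1$-tangles defined by $K$ and $L_v$.

Given a nested set of separations, let $O$ consist of those of its members and their inverses that lie in $\tau$. It suffices to find an $\aleph_1$-tangle $\tau'\ne\tau$ containing $O$.

For $(A,B)\in O$, put
$$\varphi(A,B)=\{v\in K:L_v\not\subseteq B\}.$$
If $v\in\varphi(A,B)$, then $L_v\cup\{v\}\subseteq A$, so $v\in A\cap B$. Thus $\varphi(A,B)$ is countable.

Let $(A,B),(C,D)\in O$. If they are comparable, so are their $\varphi$-sets. If $(A,B)\le(D,C)$, their $\varphi$-sets are disjoint. The case $(D,C)\le(A,B)$ cannot occur, as it would give $K\subseteq A\cap B$.

Hence "being equal or lying in a common $\varphi$-set" is an equivalence relation on $K$. Each class is a singleton or the union of a chain of countable sets, so it has size at most $\aleph_1$ by Lemma 4.2. As $|K|=\aleph_2$, there is a countably infinite set $J\subseteq K$ of pairwise inequivalent vertices.

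Take a free ultrafilter $\mathcal W$ on $J$, and put
$$\tau'=\big\{s:\{v\in J:s\in\tau_v\}\in\mathcal W\big\}.$$
This set orients every separation of countable order, and any three of its members lie in a common $\tau_v$. So it is an $\aleph_1$-tangle.

Each $\varphi$-set contains at most one vertex of $J$, so $O\subseteq\tau'$. But $\tau'$ lives in $\bigcup_{v\in J}L_v$, whose neighbourhood is $J$, and $\tau$ does not. ∎

**Proof of Corollary 4.** We regard cuts as bipartitions of the vertex set, measured by the number of crossing edges. Two cuts are nested if a side of one is contained in a side of the other.

Let $H$ be a graph, and let $\mu>|E(H)|$ be an infinite cardinal. For $v\in V(H)$, let $K_v$ consist of the edges of $H$ at $v$ together with $\mu$ new elements. Let $G$ be the union of the complete graphs on the sets $K_v$, and let $\tau_v$ be the principal $\mu$-tangle defined by $K_v$.

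A separation $(A,B)$ of $G$ of order $<\mu$ induces the bipartition
$$\big(\{v:K_v\subseteq A\},\ \{v:K_v\subseteq B\}\big)$$
of $V(H)$, whose crossing edges lie in $A\cap B$. Nested separations induce nested bipartitions.

Conversely, every bipartition $(V_1,V_2)$ of $V(H)$ is induced by $(\bigcup_{v\in V_1}K_v,\ \bigcup_{v\in V_2}K_v)$, whose separator is exactly the set of crossing edges. So $\tau_u$ and $\tau_v$ are distinguishable for $u\ne v$, and a separation that distinguishes them efficiently induces a minimum $u$–$v$ cut. Apply Theorem 1 to $G$. ∎
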